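# Resolve the derivative first: a short proof of resolution of ideals along a one-dimensional foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva proved that an ideal on an analytic manifold with a log canonical, or monomial, foliation by curves has a functorial resolution that keeps the foliation in its class. We give a short proof. The key observation is that, once the derivative of an ideal along the foliation has been resolved, the ideal itself has tangency order at most one. The theorem then follows from the ascending chain condition on the original manifold.

## 1. Introduction

### Definitions and statement

Manifolds are analytic over $\mathbb K=\mathbb R$ or $\mathbb C$. Ideals are coherent with nonzero stalks, and $\sigma^*\mathcal I$ denotes the inverse image ideal.

Let $E$ be an ordered simple normal crossings divisor on a manifold $M$. Local coordinates are *adapted* if the components of $E$ are coordinate hyperplanes. Let $\theta\subset \mathrm{Der}_M(-\log E)$ be locally generated by one nonzero vector field, always written $\partial$. We consider the two classes of [B1].

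- $\theta$ is *log canonical* if $\partial$ is *elementary* at every point $p$: either $\partial(p)\neq0$, or $\partial$ acts non-nilpotently on $\mathfrak m_p/\mathfrak m_p^2$. This is the criterion of McQuillan and Panazzolo [MP, Fact I.ii.4], and it is the form in which [B1] uses the notion.
- Let $R\subset\mathbb K$ be a subring. We say that $\theta$ has *monomial form* at $p$ if, in some adapted coordinates centred at $p$, it is generated by $\partial/\partial x_1$ or by $\sum\alpha_ix_i\,\partial/\partial x_i$ with $\alpha_i\in R$. It is *$R$-monomial* if it has monomial form everywhere and is saturated in $\mathrm{Der}_M(-\log E)$. It is then log canonical.

The *derivative* of an ideal is
$$D\mathcal I=\mathcal I+\theta[\mathcal I].$$
If the $f_i$ generate $\mathcal I$, then the $f_i$ and $\partial f_i$ generate $D\mathcal I$. So $D$ preserves coherence, inclusions and sums. The *tangency chain* is $\mathcal I\subset D\mathcal I\subset D^2\mathcal I\subset\cdots$, and its length is the *tangency order*.

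Call $\mathcal I$ *invariant* if $D\mathcal I=\mathcal I$, and *transverse* if $D\mathcal I=\mathcal O$. For the ideal $\mathcal I_C$ of a submanifold $C$, these say that $\partial$ is tangent to $C$ at every point of $C$, respectively at no point of $C$.

Every blow-up $\sigma:M'\to M$ has a closed, smooth, nowhere dense centre $C$ having simple normal crossings with $E$. Empty and divisorial centres are allowed. Let $F=\sigma^{-1}(C)$. The data transform as follows.

- $E'$ is the strict transform of $E$, followed by $F$.
- $\theta'$ is the strict transform $\bigcup_k\mathcal O(kF)\,\sigma^*\theta$, intersected with $\mathrm{Der}_{M'}(-\log E')$.
- If $C\subset V(\mathcal I)$, then $\sigma$ has *order one* for $\mathcal I$, and $\mathcal I'=\mathcal O(F)\,\sigma^*\mathcal I$.

A *resolution* of $\mathcal I$ is a finite sequence of blow-ups of order one after which the transform of $\mathcal I$ is $\mathcal O$. A sequence is *$\theta$-admissible* if each centre is invariant or transverse for the current transform of $\theta$. A *$\theta$-resolution* is a $\theta$-admissible resolution.

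Finally, a smooth morphism $\phi:(M,\theta,\mathcal I,E)\to(N,\omega,\mathcal J,E_N)$ is *chain-preserving* if $\phi^{-1}E_N=E$ and $\phi^*(D^k\mathcal J)=D^k\mathcal I$ for all $k\ge0$. On $N$, derivatives are taken along $\omega$.

**Theorem** ([B1, Theorems 1.1 and 5.1]). *Let $\theta$ be log canonical (resp. $R$-monomial), and let $M_0\subset M$ be open and relatively compact. There is a sequence of blow-ups $\mathcal R(\mathcal I)$ of $M_0$ such that:*

1. *$\mathcal R(\mathcal I)$ is a $\theta$-resolution of $\mathcal I|_{M_0}$;*
2. *every transform of $\theta$ is log canonical (resp. $R$-monomial);*
3. *for every chain-preserving smooth morphism $\phi:M_0\to N_0$ between such data, $\mathcal R(\mathcal I)$ is the pull-back of $\mathcal R(\mathcal J)$ up to empty blow-ups, and all the lifts of $\phi$ are chain-preserving.*

Like [B1], we start from the functorial form of Hironaka's theorem, which involves no foliation.

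**Theorem H.** *To every manifold, ordered simple normal crossings divisor and ideal $\mathcal I$, restricted to a relatively compact open set, one can assign a resolution $\mathcal H(\mathcal I)$. The assignment commutes with pull-back by smooth morphisms, up to empty blow-ups.*

This is [BM, Theorem 1.3] for marked ideals of weight one. For the analytic category, see the paragraph before Theorem 1.1 there, and [W]. Apart from textbook facts, it is the only result used in our proofs. Applied directly to $\mathcal I$, it can destroy log canonicity [B1, §1.1].

### Previous work

The only proof of the Theorem that I know is that of [B1]. It is the result invoked, for example, in Li's recent proof of a cone theorem for rank one foliations [L]. The proof applies Theorem H to the last two distinct terms of the current tangency chain. It then computes the whole new chain and shows that a pair (tangency order, type) drops lexicographically.

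In arbitrary rank, [B2] gives a resolution by local blow-ups. Abramovich, Belotto da Silva, Temkin and Włodarczyk [ABTW] give a global principalization by weighted blow-ups, using Rees algebras and a foliated resolution invariant. Belotto da Silva and Spicer [BS] show that such blow-ups preserve log canonical locally free foliations. These last two works need much more machinery. They produce orbifolds rather than the sequence of ordinary blow-ups required here.

### What is new

The new ingredient is Proposition 3: *every $\theta$-resolution of $D\mathcal I$ extends to a $\theta$-resolution of $\mathcal I$.* Its proof takes a few lines. It lets us descend the fixed chain $D^k\mathcal I$ of the original manifold. There is no resolution invariant to control, and the existence proof only ever transforms a first derivative. This replaces Propositions 5.2 and 5.3 of [B1].

The idea of using Theorem H on invariant and on transverse ideals is Belotto da Silva's. Lemmas 1 and 2 and the Leibniz formula below have counterparts in [B1], and we prove them from scratch. Our proofs avoid its formal eigenfunction expansions, faithful flatness, block matrix computations, and comparison of geometric with algebraic invariance.

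## 2. Proof of the Theorem

Throughout, $\theta$ is log canonical. We regard a vector field on $M$ as a meromorphic vector field on any blow-up. The following local computation is proved in §3.

**Lemma 1.** *Blow up an invariant or transverse centre, and let $e$ be a local equation of $F$. Then $\theta'$ is generated by $\partial'=\partial$ in the invariant case, and by $\partial'=e\partial$ in the transverse case. It is log canonical, and it is $R$-monomial if $\theta$ is.*

So assertion 2 of the Theorem holds for every $\theta$-admissible sequence.

### The Leibniz formula

Let $\sigma:M'\to M$ be the composite of a $\theta$-admissible sequence of order one for $\mathcal I$. Locally on $M'$, let $m$ be the product of the pulled-back equations of all the exceptional divisors. Let $u$ be the same product taken over the transverse blow-ups only. Then
$$\mathcal I'=m^{-1}\sigma^*\mathcal I,\qquad \theta'\text{ is generated by }\partial'=u\,\partial .$$
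Write $D'$ for the derivative along $\theta'$.

Let $w$ be a unit times a product of integer powers of equations of components of $E'$, for instance $u$ or $u^j/m$. Since $\partial'$ is logarithmic, $\partial'w/w$ is analytic. For a function $f$ on $M$,
$$\partial'(w\,\sigma^*f)=\frac{\partial'w}{w}\,w\,\sigma^*f+wu\,\sigma^*(\partial f).$$
Hence, for every ideal $\mathcal A$ on $M$ with $w\,\sigma^*\mathcal A\subset\mathcal O$,
$$D'(w\,\sigma^*\mathcal A)=w\,\sigma^*\mathcal A+wu\,\sigma^*(D\mathcal A).\tag{1}$$
In particular,
$$D'\mathcal I'=\mathcal I'+\frac um\,\sigma^*(D\mathcal I).\tag{2}$$

### Two cases where Theorem H suffices

**Lemma 2.** *If $\mathcal I$ is transverse (resp. invariant), then every centre of $\mathcal H(\mathcal I)$ is transverse (resp. invariant).*

*Proof.* Let $\mathcal I$ be transverse, and suppose that the centres so far were transverse. Then $u=m$, so (2) gives $D'\mathcal I'=\mathcal O$. The ideal of the next centre contains $\mathcal I'$, so it is transverse too.

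Let $\mathcal I$ be invariant. We use the standard argument that functoriality implies equivariance (compare [K, Chapter 3]). Let $\Phi:U\times\Delta\to M$ be the flow of $\partial$ near a point $p$, with time $t\in\Delta$, and let $\pi:U\times\Delta\to M$ be the projection. Both maps are smooth.

A column $f$ of local generators of $\mathcal I$ satisfies $\partial f=Af$ for some analytic matrix $A$. So $f\circ\Phi$ solves the linear system $dy/dt=(A\circ\Phi)\,y$ with initial value $f$. Thus $f\circ\Phi=G\cdot(f\circ\pi)$, where the fundamental matrix $G$ is analytic and invertible. Therefore $\Phi^*\mathcal I=\pi^*\mathcal I$. The same holds for the ideal of each member of $E$.

By Theorem H, the pull-backs of $\mathcal H(\mathcal I)$ by $\Phi$ and by $\pi$ agree up to empty blow-ups. In the pull-back by $\pi$, all spaces and centres are products with $\Delta$. Let $C_i\subset M_i$ be a centre of $\mathcal H(\mathcal I)$, and let $\Phi_i$ be the base change of $\Phi$ to $M_i$. It follows that $\partial/\partial t$ is tangent to $\Phi_i^{-1}(C_i)$.

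By induction the earlier centres are invariant, so $\partial$ generates the transform of $\theta$ on $M_i$, by Lemma 1. The differential of $\Phi_i$ sends $\partial/\partial t$ to $\partial$, because it does so off the exceptional divisors. Hence $\partial$ is tangent to $C_i$ on the image of $\Phi_i$. This image contains every point over $p$, and $p$ was arbitrary. ∎

### The key step

**Proposition 3.** *Every $\theta$-resolution of $D\mathcal I$ extends, by two applications of Theorem H, to a $\theta$-resolution of $\mathcal I$.*

As always with Theorem H, this is understood over a relatively compact open set.

*Proof.* Let $\sigma$ be a $\theta$-resolution of $D\mathcal I$, so that $\sigma^*(D\mathcal I)=(m)$. The inclusion $\mathcal I\subset D\mathcal I$ passes to the successive transforms, so $\sigma$ also has order one for $\mathcal I$. Formula (2) becomes
$$\boxed{\,D'\mathcal I'=\mathcal I'+(u).\,}\tag{3}$$
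This ideal is invariant, because $\partial'\mathcal I'\subset D'\mathcal I'$ and $\partial'u\in(u)$. In other words, $\mathcal I'$ has tangency order at most one.

Continue with $\mathcal H(D'\mathcal I')$. By Lemma 2, this is a $\theta'$-resolution of $D'\mathcal I'$ with only invariant centres. The first paragraph applies to it, now with $u=1$. So it has order one for $\mathcal I'$, and by (3) the new transform $\mathcal I''$ is transverse.

Finish with $\mathcal H(\mathcal I'')$, whose centres are transverse by Lemma 2. ∎

The passage from tangency order one to transversality also occurs in [BP, §3], where order at most one is a hypothesis. The point of (3) is that it reduces every ideal to that case.

### Existence

At each point $p$, the ring $\mathcal O_p$ is Noetherian, so $D^{k+1}\mathcal I=D^k\mathcal I$ at $p$ for some $k$. By coherence this equality holds near $p$, and it then holds there for all larger $k$. By compactness, some $D^\nu\mathcal I$ is invariant near $\overline{M_0}$.

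By Lemma 2, $\mathcal H(D^\nu\mathcal I)$ is a $\theta$-resolution of $D^\nu\mathcal I$. Proposition 3 extends it successively to $\theta$-resolutions of
$$D^{\nu-1}\mathcal I,\ \dots,\ D\mathcal I,\ \mathcal I .$$
The last of these is $\mathcal R(\mathcal I)$. This proves assertions 1 and 2.

Since blow-ups are proper, the $2\nu+1$ applications of Theorem H can be made over successively smaller relatively compact neighbourhoods of $\overline{M_0}$. By functoriality, the result over $M_0$ does not depend on these neighbourhoods. Nor does it depend on $\nu$: when $D\mathcal A=\mathcal A$, Proposition 3 adds no blow-up to a resolution of $D\mathcal A$.

### Functoriality

Let $\phi$ be chain-preserving, and use the same $\nu$ on both sides. For a $\theta$-admissible sequence of order one for $D^k\mathcal I$, iterating (1) gives
$$(D')^{l}\big((D^k\mathcal I)'\big)=\sum_{j=0}^{l}\frac{u^j}{m}\,\sigma^*(D^{k+j}\mathcal I).\tag{4}$$

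Suppose that the sequences built so far correspond under $\phi$. Whether a centre is invariant or transverse depends only on which of the $2\nu+1$ applications of Theorem H produced it. So $m$ and $u$ correspond, up to units, under the lift of $\phi$. Hence all the ideals (4) correspond.

The next ideal handed to Theorem H is one of them, with $l=0$ or $l=1$. So the next blow-ups correspond as well. The case $k=0$ of (4) shows that every lift of $\phi$ is chain-preserving. This proves assertion 3. ∎

**Remark.** Each $\mathcal R(D^k\mathcal I)$ is an initial segment of $\mathcal R(\mathcal I)$. So the construction principalizes the entire tangency chain.

**Example.** Take $\partial=\partial/\partial x$ and $\mathcal I=(y-x^2)$ on $\mathbb K^2$. Then $D\mathcal I=(x,y)$ is resolved by blowing up the origin, a transverse centre. In the chart $y=xv$,
$$u=x,\qquad \partial'=x\,\partial_x-v\,\partial_v,\qquad \mathcal I'=(v-x),\qquad D'\mathcal I'=(x,v)=\mathcal I'+(u).$$
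Blow up this invariant point. In the chart $v=xs$ we get $\partial''=x\,\partial_x-2s\,\partial_s$ and $\mathcal I''=(s-1)$, which is transverse.

## 3. Proof of Lemma 1

We work over a point $p\in C$. Given adapted coordinates with $C=\{x_i=0: i\in S\}$, the chart of the blow-up indexed by $k\in S$ has coordinates
$$z_i=x_i/x_k\quad(i\in S\setminus\{k\}),\qquad z_i=x_i\quad(\text{all other }i).$$
They are adapted to $E'$, and $e=x_k$. Let $\partial'$ be the vector field in the statement. Steps (a)–(c) show that it is analytic, logarithmic and of the required form. Step (d) shows that it generates $\theta'$ and treats saturation.

**(a) The case $\partial(p)\ne0$.** Number the coordinates so that $(\partial x_1)(p)\neq0$, with $1\in S$ if $C$ is transverse. For $i\geq2$, replace $x_i$ by the first integral of $\partial$ that agrees with $x_i$ on $\{x_1=0\}$.

A coordinate subspace contained in $\{x_1=0\}$ keeps its equations. So does an invariant coordinate subspace, since the flow sweeps it out from its intersection with $\{x_1=0\}$. This covers $C$ and the components of $E$. After rescaling by a unit, $\partial=\partial/\partial x_1$. Ignoring $C$, this argument also shows that a logarithmic field has monomial form wherever it does not vanish.

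In a chart with $k\ne1$ we get $\partial'=\partial/\partial z_1$. The chart $k=1$ occurs only in the transverse case, and there
$$\partial'=z_1\frac{\partial}{\partial z_1}-\sum_{i\in S\setminus\{1\}}z_i\frac{\partial}{\partial z_i}.$$
Both fields are logarithmic.

A nonzero diagonal field $\sum\beta_iz_i\,\partial/\partial z_i$ with $\beta_i\in R$ has monomial form at every point $c$ of the chart. We have just seen this if it does not vanish at $c$. If it does, then $\beta_ic_i=0$ for all $i$, and it keeps its expression in the coordinates $z_i-c_i$. Thus $\partial'$ has monomial form, and in particular is elementary, at every point over $p$.

**(b) The case $\partial(p)=0$.** Now $C$ must be invariant, so in the chart $k$ we have $\partial x_i\in(x_k)$ for $i\in S$. Hence
$$\partial(x_i/x_k)=(\partial x_i-z_i\,\partial x_k)/x_k\qquad(i\in S\setminus\{k\})$$
is analytic, and $\partial'=\partial$ is an analytic field tangent to $F$. It is tangent to the other components of $E'$ by continuity.

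Let $q$ lie over $p$. For $g\in\mathcal O_p$,
$$\sigma^*g\in\mathfrak m_q^3\ \Longrightarrow\ g\in\mathfrak m_p^2.\tag{5}$$
Indeed, after a linear change of the $x_i$ with $i\in S$, the point $q$ is the origin of a chart. Then $\sigma^*$ sends distinct monomials to distinct monomials and at most doubles their degree.

Suppose that $\partial'$ is not elementary at $q$. It vanishes at $q$ and is nilpotent on $\mathfrak m_q/\mathfrak m_q^2$. By the Leibniz rule it is nilpotent on $\mathfrak m_q^2/\mathfrak m_q^3$, hence on $\mathcal O_q/\mathfrak m_q^3$. So for some $n$, $\sigma^*(\partial^nf)\in\mathfrak m_q^3$ for all $f\in\mathcal O_p$. By (5), $\partial$ is nilpotent on $\mathfrak m_p/\mathfrak m_p^2$, a contradiction. (This comparison of filtrations is in the spirit of the proof of [MP, Fact I.ii.4].)

**(c) The case $\partial(p)=0$ with $\theta$ monomial.** Start from adapted coordinates with $\partial=\sum\alpha_ix_i\,\partial/\partial x_i$. We make $C$ a coordinate subspace without changing this expression.

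By normal crossings, the $x_j$ that define components of $E$ not containing the germ of $C$ have independent differentials on $T_pC$. Enlarge this family to a family $x_J=(x_j)_{j\in J}$ that restricts to coordinates on $C$. Then $C$ is a graph $\{x_i=g_i(x_J): i\notin J\}$. Put $y_i=x_i-g_i(x_J)$ for $i\notin J$. The function
$$\partial y_i-\alpha_iy_i=\alpha_ig_i-\partial g_i$$
depends only on $x_J$. It vanishes on $C$, because $C$ is invariant. So it is zero, and $\partial$ keeps its expression in the coordinates $(x_J,y)$.

These coordinates are adapted: if $i\notin J$ and $\{x_i=0\}$ is a component of $E$, then this component contains $C$, so $g_i=0$.

In the resulting charts, $\partial'$ is diagonal with coefficients $\alpha_i$ or $\alpha_i-\alpha_k$, all in $R$. By the last paragraph of (a), it has monomial form at every point over $p$.

**(d) Saturation.** Suppose that $\partial'=g\delta$ near a point $q$, with $\delta$ logarithmic and $g(q)=0$. Then $\partial'$ acts on $\mathfrak m_q/\mathfrak m_q^2$ by $f\mapsto(\delta f)(q)\,g$. This map is not nilpotent, so $(\delta g)(q)\ne0$. Thus $\{g=0\}$ is a smooth hypersurface transverse to $\delta$, and it is therefore not a component of $E'$.

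In particular, at points of $F$ the prime $e$ does not divide $\partial'$ in the locally free module $\mathrm{Der}_{M'}(-\log E')$. Hence $\partial'$ generates $\theta'$.

If $\theta$ is saturated, no such factorization exists at all. It would persist at the points of $\{g=0\}\setminus F$, where $\sigma$ is a local isomorphism. Since $\mathcal O_q$ is factorial, $\theta'$ is then saturated. ∎
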